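\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand\BB{\mathbb{B}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\LL{\mathcal{L}}
\newcommand\JJ{\mathcal{J}}
\newcommand\UU{\mathcal{U}}
\newcommand\NS{\mathrm{NS}}
\newcommand\Ra{\mathrm{R}}
\newcommand\fix{\mathrm{fix}}
\newcommand\sdim{\operatorname{sdim}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Sew{\operatorname{Sew}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[Spin curves and the Verlinde formula]{Vertex operator superalgebras, spin curves and the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Verlinde formula is proved for the conformal blocks of a vertex
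operator superalgebra with strongly rational even part, on spin curves
of every genus, with arbitrary Neveu--Schwarz and Ramond insertions.
These blocks are shown to be the isotypical summands of the blocks of
the even part under a finite group, to form projectively flat bundles,
and to factorize under sewing.
\end{abstract}
\maketitle

\section{Introduction}

Consider a simple vertex operator superalgebra $V=U\oplus J$ over
$\mathbb{C}$, whose even part $U$ has weights in $\ZZ$ and whose odd
part $J\neq0$ has weights in $\frac12+\ZZ$. Assume that $U$ is strongly
rational, that is, simple, self-dual, of CFT type, $C_2$-cofinite and
rational. A \emph{module} will be a $\ZZ/2$-graded $V$-module
$M=M^0\oplus M^1$ of finite length over $U$, either untwisted (of
Neveu--Schwarz type, or NS) or twisted by the parity of $V$ (of Ramond
type, or R).

Let $X$ be a compact connected Riemann surface of genus $g$, with a set
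$P=\{p_1,\dots,p_n\}$ of $n\geq1$ marked points and local coordinates
$z_i$ at them. The odd fields of $V$ make sense on $X^\circ=X-P$ only
after a spin structure $\kappa$ has been chosen there. We call $p_i$ an
NS point if $\sqrt{dz_i}$ is a single valued section of $\kappa$ around
$p_i$, and an R point otherwise. A \emph{framing} of $\kappa$ is a choice
of $\sqrt{dz_i}$ along the ray $z_i>0$, for each $i$. Given modules
$M=(M_1,\dots,M_n)$ of the corresponding types, one has a
$\ZZ/2$-graded space of conformal blocks
$$\BB(X,\kappa;M)\subseteq(M_1\otimes\dots\otimes M_n)^*$$
(see Definition~\ref{blocks}). The problem is to find its dimension, and
its superdimension $\sdim=\dim^{\mathrm{even}}-\dim^{\mathrm{odd}}$.

Let $\Lambda$ be the set of simple $U$-modules, $0\in\Lambda$ the vacuum,
$h_a$ the lowest weight of $a\in\Lambda$, and $(S_{ab})$ the normalized
$S$-matrix. Fusion with $J$ is an involution $a\mapsto Ja$ of $\Lambda$.
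The sign
$$\epsilon(a)=\exp 2\pi i\,(h_{Ja}-h_a-\tfrac12)$$
divides $\Lambda$ into three parts:
\begin{gather*}
\Lambda_{\NS}=\{a\mid\epsilon(a)=1\},\qquad
\Lambda_{\fix}=\{a\mid Ja=a\},\\
\Lambda_{\Ra}=\{a\mid\epsilon(a)=-1,\ Ja\neq a\}.
\end{gather*}
Put $\lambda_a(b)=S_{ab}/S_{0b}$, extend this additively to all
$U$-modules in place of $a$, and set
$$Z(b)=S_{0b}^{\,2-2g}\prod_{i=1}^n\lambda_{M_i^0}(b).$$
If there are no R points, $\kappa$ is a theta characteristic of $X$ and
we put $e(\kappa)=(-1)^{h^0(\kappa)}$. Otherwise we put $e(\kappa)=0$.

\begin{theorem}\label{verlinde}
For all $X$, $\kappa$ and $M$ as above,
\begin{align*}
\dim\BB(X,\kappa;M)&=2^{1-2g}\sum_{b\in\Lambda_{\NS}}Z(b),\\
\sdim\BB(X,\kappa;M)&=2^{1-2g}\sum_{b\in\Lambda_{\Ra}}Z(b)
\;+\;e(\kappa)\,2^{1-g}\sum_{b\in\Lambda_{\fix}}Z(b).
\end{align*}
\end{theorem}

The $M_i$ are also $U$-modules. Write $B(X;M)$ for their space of
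conformal blocks with respect to $U$, which involves no spin structure.

\begin{theorem}\label{split}
\begin{enumerate}
\item As subspaces of $(M_1\otimes\dots\otimes M_n)^*$,
$$B(X;M)=\bigoplus_{\kappa}\BB(X,\kappa;M),$$
where $\kappa$ runs through the isomorphism classes of framed spin
structures whose type at each $p_i$ is that of $M_i$.
\item In a family of smooth pointed curves with coordinates and a framed
spin structure, the spaces $\BB(X,\kappa;M)$ form a holomorphic subbundle
of $B(X;M)$, preserved by the projectively flat connection.
\end{enumerate}
\end{theorem}

We use Theorem~\ref{split} to prove that the spaces $\BB$ factorize under
sewing, along both NS and R circles (Theorem~\ref{factor}). We also find
that a holomorphic superalgebra has a single vacuum block, up to scalars,
on each spin curve, and we determine its parity
(Corollary~\ref{holomorphic}).

For purely even algebras the theory is complete. It goes back to Tsuchiya,
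Ueno and Yamada~\cite{TUY} in the affine case. For strongly rational
vertex operator algebras it is due to Huang~\cite{H2}, Damiolini, Gibney
and Tarasca~\cite{DGT1,DGT2}, and Gui~\cite{G1,G2}, and our proofs rest on
their results. For superalgebras, the general theorems known to us concern
genus at most one. The tensor categories are studied in
\cite{CKM,DNR,M2}, and trace functions on tori in \cite{Ho,DZ,vE}.

The shape of the answer was expected. Blanchet and Masbaum~\cite{BM}
refined the $\operatorname{SU}(2)$ topological field theory by spin
structures (see also \cite{Bl}), and fermion condensation predicts such
dimensions for any modular category with a fermion~\cite{ALW,DGG}. There
the spaces attached to a spin structure are built from the category, and
are not compared with the blocks of a superalgebra. In algebraic geometry,
decompositions of spaces of generalized theta functions under the
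two-torsion of the Jacobian were obtained by Andersen and
Masbaum~\cite{AM} for $\operatorname{SL}(2)$, and by Belkale~\cite{Be} for
$\operatorname{Spin}(r)$ at level one. Belkale shows that the isotypical
pieces are the pfaffian lines, and deduces that these lines are
projectively flat. Section~\ref{relations} compares our formula with these
two cases.

We should point out that all curves in this paper are smooth. Factorization
is proved in its sewing form, and we do {\it not} construct sheaves of
blocks on nodal spin curves.

There are two main ingredients in the proofs.
\begin{enumerate}
\item An odd field can be emitted at $p_i$, carried along a path, and
absorbed at $p_j$. For closed paths this is the construction of
E.~Verlinde~\cite{Ve}. We show that the resulting operators define an
action of the relative homology group $H_1(X,P;\ZZ/2)$ on $B(X;M)$. The
relations come from blocks with two odd fields, which extend to a local
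system on all of $X\times X$.
\item The trace of each of these operators can be read off by cutting $X$
along a single circle.
\end{enumerate}
In outline, the argument runs as follows. The characters of
$H_1(X,P;\ZZ/2)$ permute the framed spin structures simply transitively.
A block of $U$ is a block of $V$ for a given spin structure exactly when
it is an eigenvector with the corresponding character. This gives the
decomposition, and averaging the traces over the group gives the formula.

\section{Reformulation in terms of the even part}\label{even}

In this section and in Section~\ref{twopoint}, $X$ is allowed to be
disconnected, provided that each component contains a marked point. We
write $a'$ for the contragredient of $a$, and $\boxtimes$ for the fusion
product of $U$-modules. We need three facts about $V$.

\begin{enumerate}
\item[(A1)] The $U$-modules of finite length form a modular tensor
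category, with twist $e^{2\pi iL_0}$~\cite{H2}. The module $J$ is simple,
the vertex operator of $V$ induces an isomorphism $J\boxtimes J\to U$, and
the braiding of $J$ with itself is $-1$~\cite{M1,CKM}.
\item[(A2)] For each $a\in\Lambda$ there is a module $N_a=V\boxtimes a$,
of type NS or R, with even part $a$ and odd part $Ja$~\cite{CKM,M2}.
\item[(A3)] On a module $M$ of type NS (resp.\ R), the fields $Y(v,x)$ for
$v\in J$ involve only powers of $x$ in $\ZZ$ (resp.\ $\frac12+\ZZ$), and
form an intertwining operator of $U$-modules. For $u,v\in J$ and $k\gg0$,
$$(x-y)^kY(u,x)Y(v,y)=-(x-y)^kY(v,y)Y(u,x).$$
Putting $x=y+s$ and expanding in powers of $s$ turns this series into
$s^kY(Y(u,s)v,y)$. These are the usual consequences of the twisted Jacobi
identity~\cite{Li}.
\end{enumerate}

\begin{lemma}\label{algebra}
\begin{enumerate}
\item $\epsilon(b)=\pm1$, and $S_{Ja,b}=\epsilon(b)S_{ab}$.
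\item For a module $M$, the operator $Y$ induces an isomorphism
$J\boxtimes M\to M$. In particular $\lambda_{M^1}=\epsilon\lambda_{M^0}$.
The simple $U$-submodules of $M$ have $\epsilon=1$ if $M$ is of type NS,
and $\epsilon=-1$ if it is of type R.
\end{enumerate}
\end{lemma}
\begin{proof}
The twist of an invertible object is its self-braiding times its
dimension. For $J$ the first two are $-1$, so $\dim J=1$. The double
braiding of $J$ with $b$ is the scalar $\epsilon(b)$, and taking its trace
gives $\lambda_J(b)=\epsilon(b)$. Since $a\mapsto\lambda_a(b)$ is a
character of the fusion ring, (1) follows.

The vacuum is a linear combination of coefficients of series $Y(u,s)v$
with $u,v\in J$. So $J\boxtimes M\to M$ is onto by (A3). Both sides have
the same length, hence it is an isomorphism. The last assertion holds
because an intertwining operator from $J\otimes a$ to $Ja$ has its
exponents in $h_{Ja}-h_a-\frac12+\ZZ$.
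\end{proof}

A change of local coordinate $\rho$ with $\rho(0)=0$ acts on $V$ by an
operator $\rho'(0)^{L_0}\exp(\sum_{k>0}c_kL_k)$, and Huang's
formula~\cite{H1} says that vertex operators are covariant under these
operators. They glue copies of $U$ into a bundle $\UU$ on $X$, on which
$\partial_z+L_{-1}$ is a well defined connection \cite[Chapter 6]{FB}. On
$J$ the same operators require a square root of $\rho'(0)$. This is
supplied by a spin structure $\kappa$, if we use \emph{spin coordinates}
$(z,\sqrt{dz})$. We obtain a bundle with connection $\JJ_\kappa$ on
$X^\circ$. Both bundles are increasing unions of bundles of finite rank.

Let $Y_i(v,z)$ denote the action of $v$ on the $i$th factor of
$M_1\otimes\dots\otimes M_n$. For odd $v$ it includes the sign
$(-1)^{|m_1|+\dots+|m_{i-1}|}$. The following is the standard definition
of \cite{FB,FS}, written for a superalgebra.

\begin{defi}\label{blocks}
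For $U$-modules $W_1,\dots,W_n$, let $B(X;W)$ be the space of functionals
$\phi$ on $\bigotimes W_i$ with this property: for each
$w\in\bigotimes W_i$ there is a holomorphic section of $\UU^*$ on
$X^\circ$ whose expansion at every $p_i$ is $u\mapsto\phi(Y_i(u,z_i)w)$.

For a framed spin structure $\kappa$, let $\BB(X,\kappa;M)$ be the space of
$\phi\in B(X;M)$ with this further property: for each
$m\in\bigotimes M_i$ there is a holomorphic section of $\JJ_\kappa^*$ on
$X^\circ$ whose expansion at every $p_i$ is $v\mapsto\phi(Y_i(v,z_i)m)$.
Here we use the framing $\sqrt{dz_i}$ and the positive root $z_i^{1/2}$
along the ray $z_i>0$.
\end{defi}

Let $\Pi_i$ be the parity operator of $M_i$, acting on functionals by
composition, and let $\Pi=\Pi_1\cdots\Pi_n$. As $\Pi$ anticommutes with all
the odd fields, it preserves $\BB(X,\kappa;M)$. This is the grading meant
in Theorem~\ref{verlinde}.

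We now list the results on blocks of $U$ that will be used.

\begin{enumerate}
\item[(B1)] (Verlinde formula \cite{DGT2,H2}.) If $X$ is connected of genus
$g$, then
$$\dim B(X;W)=\sum_{b\in\Lambda}S_{0b}^{\,2-2g}\prod_i\lambda_{W_i}(b).$$
For a disjoint union, $B$ is the tensor product over the components.

\item[(B2)] (Propagation \cite[Chapter 10]{FB}.) The value at
$y\in X^\circ$ of the section in Definition~\ref{blocks} is a block
$\phi_y(u;w)$, with the module $U$ at the extra point $y$. The map
$\phi\mapsto\phi_y$ is an isomorphism onto the space of such blocks, and
$\partial_y\phi_y(u;w)=\phi_y(L_{-1}u;w)$.

\item[(B3)] (Connection \cite{DGT1,DGT2,G2}.) In a family of smooth pointed
curves with coordinates, the spaces $B$ form a holomorphic vector bundle.
Lift a local vector field $\vartheta$ on the base to the total space,
allowing poles along the marked points, and write the lift near $p_i$ as
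$\vartheta+f_i\,\partial_{z_i}$, where $f_i=\sum_kf_{ik}z_i^{k+1}$. Then
$$(\nabla_\vartheta\phi)(w)=\vartheta(\phi(w))+\sum_{i,k}f_{ik}\,\phi(L_k^{(i)}w)$$
is a block. Up to scalars, $\nabla$ is independent of the lift and flat.

\item[(B4)] (Sewing \cite{G1,G2}, based on \cite{DGT2}.) Let
$\widetilde X$ carry two further points $p',p''$, with disjoint coordinate
discs $|\xi|<r'$, $|\eta|<r''$ containing no $p_i$. For $0<|q|<r'r''$,
remove the discs $|\xi|\leq|q|/r''$ and $|\eta|\leq|q|/r'$, and glue by
$\xi\eta=q$ to obtain a curve $X_q$. For a $U$-module $N$ with homogeneous
basis $(e_k)$ and dual basis $(e^k)$, put
$c_q=\sum_kq^{L_0}e_k\otimes e^k$, with a choice of $\log q$. For
$\phi\in B(\widetilde X;W,N,N')$, the $q$-series
$$(\Sew\phi)(w)=\phi(w\otimes c_q)$$
converges absolutely, and locally uniformly in $q$ and in holomorphic
parameters. It is a block on $X_q$, and
$$\Sew:\bigoplus_{a\in\Lambda}B(\widetilde X;W,a,a')\to B(X_q;W)$$
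is an isomorphism. (Each component of $\widetilde X$ should contain some
$p_i$. This can always be arranged by (B2).)
\end{enumerate}
Sewing a three-pointed sphere onto $X$ gives a special case which we state
separately.
\begin{enumerate}
\item[(B5)] (Fusion.) Let $\mathcal{Y}$ be an intertwining operator which
induces an isomorphism $N_1\boxtimes N_2\to W_i$. For $\phi\in B(X;W)$, the
series $\phi(\cdots\otimes\mathcal{Y}(n_1,x)n_2\otimes\cdots)$ converges in
the same sense, on any punctured coordinate disc about $p_i$ that contains
no marked point. For each $x$ and $\log x$, this identifies $B(X;W)$ with
the space of blocks having $N_1$ at $z_i=x$ and $N_2$ at $p_i$.
\end{enumerate}

If a component of $X$ carries an odd number of R modules, there is no spin
structure of the required types. In that case $B(X;M)=0$ as well, because
by Lemma~\ref{algebra} the substitution $b\mapsto Jb$ changes the sign of
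the sum in (B1).

\smallskip
\noindent{\bf Notation:} From now on we exclude this case, fix a framed
spin structure $\kappa$ of the required types, and write $B=B(X;M)$ and
$A=H_1(X,P;\ZZ/2)$. A character $\chi$ of $A$ is the holonomy of a
$\{\pm1\}$-local system on $X$ trivialized over $P$. The framed spin
structures of the required types are the twists $\kappa\chi$, each
occurring once, and $\JJ_{\kappa\chi}=\JJ_\kappa\otimes\chi$.
\smallskip

For $k=1,2$, insert $J$ at $k$ distinct moving points of $X^\circ$. In spin
coordinates, consider the holomorphic families of blocks
$F(v_1,x_1;\dots;v_k,x_k;m)$ for which applying $\partial_{x_l}$ is the
same as replacing $v_l$ by $L_{-1}v_l$. This condition does not depend on
the spin coordinates. It is horizontality for the connection (B3), taken
with the lift which is constant on $X$, and this connection is flat since
the operators $\partial_{x_l}$ and $L_{-1}^{(l)}$ all commute. These
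families therefore form a local system $\LL_k$, whose stalks are the full
spaces of blocks.

By (B5) and Lemma~\ref{algebra}, the formula
$$(E_i\phi)(v,x;m)=\phi(Y_i(v,x)m)$$
identifies $B$ with the local sections of $\LL_1$ near $p_i$. These
sections are single valued. Indeed, on going around an R point both
$x^{1/2}$ and $\sqrt{dz_i}$ change sign, and around an NS point neither
does. Hence $\LL_1$ extends to a local system on $X$, with isomorphisms
$E_i:B\to(\LL_1)_{p_i}$. For a path $\gamma$ in $X$ from $p_i$ to $p_j$,
with parallel transport $\tau_\gamma$, set
$$\Theta_\gamma=E_j^{-1}\tau_\gamma E_i\in\operatorname{GL}(B).$$
This depends only on the homotopy class of $\gamma$, and respects
composition of paths. The next statement is proved in
Section~\ref{twopoint}.

\begin{proposition}\label{action}
For all paths $\gamma,\delta$ with endpoints in $P$, we have
$\Theta_\gamma\Theta_\delta=\Theta_\delta\Theta_\gamma$ and
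$\Theta_\gamma^2=1$. Thus $\Theta$ is a representation of $A$ on $B$.
\end{proposition}

\begin{proposition}\label{isotypical}
The $\chi$-isotypical subspace of $B$ is $\BB(X,\kappa\chi;M)$.
\end{proposition}
\begin{proof}
If $\Theta_\gamma\phi=\chi(\gamma)\phi$ for all $\gamma$, the germs
$E_i\phi$ belong to one global section of $\LL_1\otimes\chi$. Evaluating it
on $m$ gives the section of $\JJ_{\kappa\chi}^*$ required in
Definition~\ref{blocks}.

Conversely, let $\phi\in\BB(X,\kappa\chi;M)$, and let $\gamma$ go from
$p_i$ to $p_j$. For each $m$, the section of $\JJ_{\kappa\chi}^*$ in
Definition~\ref{blocks} and the continuation of $E_i\phi$ along $\gamma$
are holomorphic and agree near $p_i$. So they agree along $\gamma$. Near
$p_j$ this says that $\tau_\gamma E_i\phi=\chi(\gamma)E_j\phi$.
\end{proof}

The two propositions prove Theorem~\ref{split}(1), for disconnected curves
as well.

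\section{Traces and the projectively flat connection}\label{traces}

Let the $\Pi_k$ act on $\LL_1$ by composition. They commute with parallel
transport, and $E_i\Pi_k=(-1)^{\delta_{ik}}\Pi_kE_i$. Hence, for
$\gamma\in A$,
\begin{equation}\label{anticommute}
\Theta_\gamma\Pi_k=\pm\Pi_k\Theta_\gamma,
\end{equation}
with the minus sign exactly when $p_k$ occurs in
$\partial\gamma\in H_0(P;\ZZ/2)$. It follows that $\Theta_\gamma$ and
$\Pi\Theta_\gamma$ have trace zero unless $\gamma$ lies in the subgroup
$H_1(X;\ZZ/2)$ of $A$.

Assume that $X$ is connected. A non-zero class in $H_1(X;\ZZ/2)$ is
represented by a non-separating simple closed curve
$\gamma\subset X^\circ$. Choose an annulus $R^{-1}<|\xi|<R$ in $X^\circ$
around $\gamma$, and let $\nu(\gamma)=\pm1$ be the monodromy around it of
the section $\sqrt{d\xi}$ of $\kappa$.

\begin{lemma}\label{loop}
For such a curve, $\tr\Theta_\gamma=0$ and
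$$\tr(\Pi\Theta_\gamma)=\nu(\gamma)\,2^n\sum_{b\in\Lambda_{\fix}}Z(b).$$
\end{lemma}
\begin{proof}
Cut $X$ along $|\xi|=1$ and cap off both sides. We get a connected curve
$\widetilde X$ of genus $g-1$, with coordinate discs $|\xi|<R$ and
$|\eta|<R$. Then $X$ is the curve $X_q$ of (B4), for $q=1$ and any
$r'=r''\in(1,R)$. Let $x$ move on a circle in the region $r'<|\xi|<R$. By
(B4),
$$(\LL_1)_x=\bigoplus_{a\in\Lambda}B(\widetilde X;M,J,a,a'),$$
compatibly with $\Pi$. Since the convergence is locally uniform in $x$,
horizontal families on $\widetilde X$ sew to horizontal families on $X$.

Apply (B5) on the disc $|\xi|<R$. The horizontal families in the summand
$a$ are given by an intertwining operator from $J\otimes a$ to $Ja$, so
they are multiplied by $\epsilon(a)$ when $x$ goes once around the circle.
The spin coordinate is multiplied by $\nu(\gamma)$. Thus the monodromy of
$\LL_1$ on this summand is $\nu(\gamma)\epsilon(a)$.

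The map $E_1$, followed by transport to $x$, carries $\Theta_\gamma$ to
this monodromy and $\Pi$ to $-\Pi$. For $j=0,1$, (B1) and
Lemma~\ref{algebra} now give
$$\tr(\Pi^j\Theta_\gamma)=(-1)^j\nu(\gamma)\sum_{b}Z(b)\,
\bigl(1+(-1)^j\epsilon(b)\bigr)^n\,\epsilon(b)
\sum_a\epsilon(a)S_{ab}S_{a'b}.$$
The inner sum equals $\sum_aS_{a,Jb}S_{a'b}$. This is $1$ if $Jb=b$ and $0$
otherwise. As $\epsilon=-1$ on $\Lambda_{\fix}$ and $n\geq1$, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{verlinde}]
By Proposition~\ref{isotypical}, $\BB(X,\kappa;M)$ is the space of
invariants of $A$, a group of order $2^{2g+n-1}$. Its dimension and
superdimension are the averages over $A$ of $\tr\Theta_\gamma$ and
$\tr(\Pi\Theta_\gamma)$. For $\gamma=0$, (B1) and Lemma~\ref{algebra} give
$$\dim B=2^n\sum_{b\in\Lambda_{\NS}}Z(b),\qquad
\tr\Pi=2^n\sum_{b\in\Lambda_{\Ra}\cup\Lambda_{\fix}}Z(b).$$
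All other $\Theta_\gamma$ have trace zero, which proves the first formula.

Suppose that some $M_i$ is of type R. For $a\subseteq M_i^0$ and
$b\in\Lambda_{\fix}$ we have $S_{ab}=S_{a,Jb}=-S_{ab}$. So $Z$ vanishes on
$\Lambda_{\fix}$, and the second formula follows from Lemma~\ref{loop}.

Suppose instead that there are no R points. Then
$\nu(\gamma)=(-1)^{Q(\gamma)}$, where $Q$ is the quadratic form of $\kappa$
on $H_1(X;\ZZ/2)$, whose Arf invariant is $h^0(\kappa)$ modulo $2$
\cite{At,Jo}. Hence $\sum_{\gamma\neq0}\nu(\gamma)=2^ge(\kappa)-1$, and the
sum of $\tr(\Pi\Theta_\gamma)$ over $A$ is
$$2^n\sum_{b\in\Lambda_{\Ra}}Z(b)+2^{n+g}e(\kappa)\sum_{b\in\Lambda_{\fix}}Z(b).$$
It remains to divide by $2^{2g+n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}(2)]
Let $\omega$ be a section of $\JJ_\kappa\otimes K_X$ on $X^\circ$, of
bounded weight and meromorphic along $P$. Near $p_i$ it is
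$\omega_i(z_i)\,dz_i$, where $\omega_i$ is a $J$-valued Laurent series,
multiplied by $z_i^{1/2}$ at an R point. Put
$$R(\omega)=\sum_i\Res_{z_i=0}Y_i(\omega_i(z_i),z_i)\,dz_i.$$
By the strong residue theorem (Serre duality), a block $\phi\in B$ lies in
$\BB(X,\kappa;M)$ if and only if $\phi(R(\omega)m)=0$ for all $\omega$ and
$m$.

In a family, each $\omega$ extends from one fiber to the nearby fibers,
since the relevant $H^1$ vanishes when poles of high order are allowed. So
at a given point of the base, $\BB$ is cut out of the bundle $B$ by
finitely many independent holomorphic linear forms, which vanish on $\BB$
nearby. By Theorem~\ref{verlinde} its dimension is constant. Therefore it
is a subbundle.

In the notation of (B3), let $D=\vartheta-\sum f_{ik}L_k^{(i)}$, so that
$(\nabla_\vartheta\phi)(m)=\vartheta(\phi(m))-\phi(Dm)$ when $m$ depends on
the base. The commutator formula
$$\Bigl[\sum_kf_{ik}L_k,\,Y(v,z_i)\Bigr]
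=\sum_{l\geq-1}\frac{\partial_{z_i}^{\,l+1}f_i}{(l+1)!}\,Y(L_lv,z_i)$$
holds for odd $v$, on modules of both types. Integrating the term $l=-1$ by
parts, we get $[D,R(\omega)]=R(\dot\omega)$, where
$$\dot\omega_i=\vartheta\omega_i+\partial_{z_i}(f_i\omega_i)
-\sum_{l\geq0}\frac{\partial_{z_i}^{\,l+1}f_i}{(l+1)!}\,L_l\omega_i.$$
The local flow of the lifted vector field preserves the spin structures of
the fibers, so it acts on $\JJ_\kappa\otimes K_X$ by change of coordinates.
Just as in the even case~\cite{G2}, the expression above is the
corresponding Lie derivative of $\omega$. In particular the $\dot\omega_i$
are the expansions of a single section $\dot\omega$. For a local section
$\phi$ of $\BB$ we conclude that
$$(\nabla_\vartheta\phi)(R(\omega)m)
=-\phi\bigl(R(\dot\omega)m+R(\omega)Dm\bigr)=0.$$
So $\nabla_\vartheta\phi$ is again a section of $\BB$.
\end{proof}

As this applies to every $\kappa\chi$, the action of $A$ on $B$ commutes
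with the connection.

\section{The proof of Proposition~\ref{action}}\label{twopoint}

The local system $\LL_2$ is defined on the complement in $X\times X$ of the
diagonal $\Delta$ and the divisors $\{p_i\}\times X$, $X\times\{p_j\}$. We
write its sections as $F(u,x;v,y;m)$, and describe them near a general
point of each divisor.

For $x$ close to $y$, in a common spin coordinate, put
$$(C\phi)(u,x;v,y;m)=\phi_y(Y(u,x-y)v;m),\qquad\phi\in B.$$
This family is horizontal, by (B2) and the identity
$[L_{-1},Y(u,s)]=Y(L_{-1}u,s)=\partial_sY(u,s)$. By Huang's formula it is
independent of the spin coordinate. By (A1), (B2) and (B5), the map $C$
identifies $B$ with the local sections of $\LL_2$ near $\Delta$. For fixed
$u,v,m$ the function $C\phi$ is single valued around $\Delta$, with a pole
of finite order.

For a local section $F$ of $\LL_1$, put
\begin{align*}
(E_i^1F)(u,x;v,y;m)&=F(v,y;Y_i(u,x)m)&&\text{for $x$ close to $p_i$},\\
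(E_j^2F)(u,x;v,y;m)&=F(u,x;Y_j(v,y)m)&&\text{for $y$ close to $p_j$}.
\end{align*}
By (B5) and Lemma~\ref{algebra}, these give all local sections of $\LL_2$
near the respective divisors. They are single valued for the same reason as
the $E_i\phi$.

Thus the monodromy of $\LL_2$ around every component of the divisor is
trivial, and $\LL_2$ extends to a local system on $X\times X$. The three
constructions give isomorphisms of local systems
$$C:B\to\LL_2|_\Delta,\qquad
E_i^1:\LL_1\to\LL_2|_{\{p_i\}\times X},\qquad
E_j^2:\LL_1\to\LL_2|_{X\times\{p_j\}},$$
where $B$ is regarded as a constant local system. They are defined over
$X^\circ$, and therefore over $X$. We compare them at the points where the
divisors meet.

\begin{lemma}\label{corner}
As maps from $B$ to the stalk of $\LL_2$ at $(p_i,p_j)$, we have
$E_j^2E_i=-E_i^1E_j$. If $i=j$, both are equal to $C$.
\end{lemma}
\begin{proof}
An element of the stalk is a section of $\LL_2$ over a product
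$D_i\times D_j$ of coordinate discs, with the divisors removed. Fix
$u,v,m$. After multiplication by $x^{1/2}$ or $y^{1/2}$ at R points, we may
treat such a section as a single valued holomorphic function. The sections
$E_j^2E_i\phi$ and $E_i^1E_j\phi$ have the Laurent expansions
$$\phi\bigl(Y_i(u,x)Y_j(v,y)m\bigr)\qquad\text{and}\qquad
\phi\bigl(Y_j(v,y)Y_i(u,x)m\bigr).$$
If $i\neq j$, both are valid on the product of the punctured discs. They
differ by a sign, because odd operators on different factors anticommute.

If $i=j$, the expansions are valid for $|y|<|x|$ and for $|x|<|y|$
respectively. Near $\Delta$ each of the two sections lies in the image of
$C$, so it has a pole of finite order there. After multiplication by
$(x-y)^k$ with $k\gg0$, both are holomorphic on the whole product of the
punctured discs, and their Laurent series converge on all of it. By (A3)
the two series differ by a sign, which proves the first assertion. In
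particular their exponents in $x$ and in $y$ are bounded below. Again by
(A3), the Taylor series of $(x-y)^kE_i^2E_i\phi$ in $s=x-y$ is
$$s^k\phi\bigl(Y_i(Y(u,s)v,y)m\bigr)=s^k\phi_y(Y(u,s)v;m).$$
This is the Taylor series of $s^kC\phi$.
\end{proof}

Identify the stalk of $\LL_2$ at each point $(p_i,p_j)$ with $B$, by the
map in Lemma~\ref{corner}. Because this map is $E_j^2E_i$, transport along
a path $\gamma\times\{p_j\}$ becomes $\Theta_\gamma$. Because it is also
$-E_i^1E_j$, transport along $\{p_i\}\times\delta$ becomes $\Theta_\delta$.
The two routes along the boundary of the square $\gamma\times\delta$ are
homotopic in $X\times X$. Hence
$\Theta_\gamma\Theta_\delta=\Theta_\delta\Theta_\gamma$.

For $\delta=\gamma$, both routes are also homotopic to the copy of $\gamma$
in $\Delta$. Transport along that copy is the identity, since $C$
trivializes $\LL_2|_\Delta$ and agrees with our identifications at the
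endpoints. Hence $\Theta_\gamma^2=1$.

Finally, $A$ is the $\ZZ/2$-vector space generated by homotopy classes of
paths with endpoints in $P$, subject to additivity under composition. So
$\Theta$ factors through $A$, and the proposition is proved.

\section{Application to factorization}\label{sewing}

The contragredient $N'$ of a module $N$ is its graded dual, with
\begin{equation}\label{dual}
\langle Y(v,z)n',n\rangle=(-1)^{|v||n'|}
\bigl\langle n',\,Y\bigl(e^{zL_1}(i/z)^{2L_0}v,\,z^{-1}\bigr)n\bigr\rangle .
\end{equation}
This is the super version of the construction in \cite{FHL}. It is a module
of the same type as $N$, and over $U$ it is the usual contragredient.

Take $\widetilde X$, connected or not, as in (B4), with $q$ real and
$0<q<r'r''$. Let $\tilde\kappa$ be a framed spin structure on
$\widetilde X-(P\cup\{p',p''\})$ for which $p'$ and $p''$ have the same
type. The rule
\begin{equation}\label{glue}
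\sqrt{d\xi}=\frac{i\sqrt q}{\eta}\,\sqrt{d\eta},
\end{equation}
imposed along the positive ray, glues $\tilde\kappa$ to a framed spin
structure $\kappa$ on $X_q-P$. Every $\kappa$ arises in this way. It
determines $\tilde\kappa$ up to a simultaneous change of sign of the
framings at $p'$ and $p''$. The following lemma is verified in
Section~\ref{verification}.

\begin{lemma}\label{compatible}
If $N$ has the type of $p'$, then $\Sew$ maps
$\BB(\widetilde X,\tilde\kappa;M,N,N')$ into $\BB(X_q,\kappa;M)$.
\end{lemma}

The modules $N_a$ with $a\in\Lambda_{\fix}$ have an extra symmetry. Both
graded pieces of $N_a$ are isomorphic to $a$, and the intertwining
operators from $J\otimes a$ to $a$ form a line. So we can scale an
isomorphism between the two pieces in such a way that the involution
$\iota$ exchanging them commutes with every $Y(v,z)$. Put
$\sigma=\iota\otimes\iota^{t}$ on $N_a\otimes N_a'$, with no sign inserted.
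It commutes with the fields at $p'$. It also commutes with the odd fields
at $p''$, since the sign coming from \eqref{dual} cancels the one coming
from the parity of $N_a$. Thus $\sigma$ acts on blocks, and clearly
$\sigma c_q=c_q$. For $a\notin\Lambda_{\fix}$ put $\sigma=1$.

\begin{theorem}\label{factor}
Sewing is an isomorphism of $\ZZ/2$-graded spaces
$$\bigoplus_{a}\BB(\widetilde X,\tilde\kappa;M,N_a,N_a')^{\sigma}
\longrightarrow\BB(X_q,\kappa;M).$$
Here $a$ runs through representatives of the orbits $\{a,Ja\}$ for which
$N_a$ has the type of $p'$.
\end{theorem}
\begin{proof}
The map respects the grading because $c_q$ is even. Each simple $U$-module
occurs in $N_a$ for exactly one orbit. By (B4), $B(X_q;M)$ is spanned by
the images of the spaces $B(\widetilde X;M,N_a,N_a')$, taken over orbits of
both types. Decompose these spaces and the target by
Theorem~\ref{split}(1). Lemma~\ref{compatible} shows that
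$\BB(X_q,\kappa;M)$ is spanned by the images of those summands whose spin
structure glues to $\kappa$.

Let $\Pi',\Pi''$ be the parity operators at $p',p''$. Changing both
framings replaces a block $\phi$ by $\Pi'\Pi''\phi$, which has the same
image under $\Sew$. So the summands for $\tilde\kappa$ suffice. Averaging
over $\sigma$ does not change the image either. This proves surjectivity.

Let $(\phi_a)$ be in the kernel. If $Ja\neq a$, the injectivity in (B4)
shows that $\phi_a$ vanishes on the two parts
$N_a^0\otimes(N_a^0)'$ and $N_a^1\otimes(N_a^1)'$ of $N_a\otimes N_a'$. If
$Ja=a$, it shows that the sum of these two restrictions vanishes, when they
are identified by $\sigma$. But they are equal, so again both vanish. In
all cases $\Pi'\Pi''\phi_a=-\phi_a$.

Now choose a path $\gamma$ in $\widetilde X$ from some $p_i$ to $p'$. The
operator $\Theta_\gamma$, formed with $\tilde\kappa$, fixes $\phi_a$ by
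Proposition~\ref{isotypical}. It anticommutes with $\Pi'\Pi''$ by
\eqref{anticommute}. Therefore $\phi_a=0$.
\end{proof}

\subsection{Relations to holomorphic superalgebras and theta functions}\label{relations}

We call $V$ holomorphic if it is its own only simple NS module, up to a
change of parity. By (A2), this means that $\Lambda_{\NS}=\{0,J\}$.

\begin{corollary}\label{holomorphic}
Let $V$ be holomorphic. For every connected $X$ and every theta
characteristic $\kappa$, the space $\BB(X,\kappa;V)$ is a line. It is even
if $\Lambda_{\fix}=\emptyset$, and has the parity of $h^0(\kappa)$
otherwise.

Accordingly, the vacuum space $B(X;U)$ is a direct sum of lines preserved
by the connection. They are indexed by all the theta characteristics in the
first case, and by the even ones in the second.
\end{corollary}
\begin{proof}
The relations $\sum_bS_{0b}^2=1$ and $\sum_bS_{0b}S_{J,b}=0$ show that
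$S_{0b}^2$ sums to $\frac12$ over $\Lambda_{\NS}$, and also over its
complement. Moreover $S_{0b}$ is constant on the orbits of $J$. So
$S_{00}^2=\frac14$, and Theorem~\ref{verlinde} gives dimension $1$.

For $g=1$ and $\kappa$ even, the superdimension is
$\frac12|\Lambda_{\Ra}|+|\Lambda_{\fix}|$. It is at most $1$, so the
complement of $\Lambda_{\NS}$ is a single orbit. On this orbit $S_{0b}^2$
is $\frac14$ if there are two elements, and $\frac12$ if there is one.
Theorem~\ref{verlinde} then gives superdimension $1$, respectively
$e(\kappa)$, in every genus. For the last assertion, take even parts in
Theorem~\ref{split}.
\end{proof}

Evaluation on the vacuum vector is thus a section of a line bundle over any
family of spin curves, and may be taken as the genus $g$ partition function
of $V$. For purely even holomorphic algebras see~\cite{Co}.

If $V$ is generated by $r\geq4$ free fermions, then $U$ is the level one
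vertex algebra of $\mathfrak{so}(r)$, and $\Lambda_{\fix}$ is non-empty
exactly for odd $r$. The count of lines in Corollary~\ref{holomorphic}
agrees with the pfaffian basis of \cite{PR,Be}.

For an example which is not holomorphic, let $U$ be the level $k$ vertex
algebra of $\mathfrak{sl}(2)$, where $k\equiv2\pmod4$ and $k>2$, and let
$J$ be the module of highest weight $k$. The only fixed weight is $b=k/2$,
and $S_{0b}^2=2/(k+2)$. If $d$ is the ordinary Verlinde number, the even
part of $\BB(X,\kappa;V)$ has dimension
$$2^{-2g}\Bigl(d+\bigl(2^ge(\kappa)-1\bigr)\Bigl(\frac{k+2}{2}\Bigr)^{g-1}\Bigr).$$
These are the numbers found in \cite{BM,AM}.

\section{A verification of the gluing rule}\label{verification}

We prove Lemma~\ref{compatible}. Let $Y'$ and $Y''$ denote the fields at
$p'$ and $p''$. For $v\in J$, the sign in \eqref{dual} cancels the sign for
moving $v$ past the factor $N$. Using also
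$q^{L_0}Y(v,z)q^{-L_0}=Y(q^{L_0}v,qz)$, we obtain an identity of formal
series in $\eta$ and $q$:
\begin{equation}\label{across}
\begin{gathered}
Y''(v,\eta)(m\otimes c_q)=Y'(T_\eta v,\,q/\eta)(m\otimes c_q),\\
T_\eta=q^{L_0}e^{\eta L_1}(i/\eta)^{2L_0}.
\end{gathered}
\end{equation}
The operator $T_\eta$ is the one attached to the change of coordinate
$\xi=q/\eta$, with $i\sqrt q/\eta$ as the square root of $d\xi/d\eta$. By
\eqref{glue}, it is the transition function of $\JJ_\kappa$ on the neck of
$X_q$.

Let $\phi\in\BB(\widetilde X,\tilde\kappa;M,N,N')$. By (B4), $\Sew\phi$ is a
block of $U$. By the proof of Proposition~\ref{isotypical}, $\phi$
determines a global section $F$ of the local system $\LL_1$ on
$\widetilde X$. Consider the series
$$G(v,x)=F(v,x;m\otimes c_q),$$
where $x$ lies in $\widetilde X-P$, outside the two discs removed in (B4).
If $x$ lies in the collar $|q|/r''<|\xi|<r'$, we can replace $r'$ by a
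number slightly smaller than $|\xi(x)|$, and still have $|q|<r'r''$. The
same applies to the other collar. So in all cases (B4) shows that the
series converges locally uniformly in $(x,q)$. It therefore defines a
holomorphic section of $\JJ_{\tilde\kappa}^*$. Taking Laurent coefficients
term by term, its expansion at $p_i$ is $(\Sew\phi)(Y_i(v,z_i)m)$.

On the two collars, $G$ is given by the double series
$$\phi\bigl(Y'(v,\xi)(m\otimes c_q)\bigr)\qquad\text{and}\qquad
\phi\bigl(Y''(v,\eta)(m\otimes c_q)\bigr).$$
Split $c_q$ according to the simple $U$-summands of $N$. Up to a fixed
fractional monomial, each resulting series is the Laurent expansion of a
holomorphic function on the Reinhardt domain $|q|/r''<|\xi|<r'$,
respectively $|q|/r'<|\eta|<r''$. So both series converge absolutely, and
we may substitute $\xi=q/\eta$ and rearrange.

By \eqref{across}, the values of $G$ on the two collars match under the
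transition function of $\JJ_\kappa$. Hence $G$ descends to a holomorphic
section of $\JJ_\kappa^*$ on $X_q-P$, with the expansions required by
Definition~\ref{blocks}. This shows that $\Sew\phi\in\BB(X_q,\kappa;M)$.

\begin{thebibliography}{DGT2}

\bibitem[ALW]{ALW} D. Aasen, E. Lake and K. Walker, \emph{Fermion
condensation and super pivotal categories}, J. Math. Phys. 60 (2019).

\bibitem[AM]{AM} J. E. Andersen and G. Masbaum, \emph{Involutions on moduli
spaces and refinements of the Verlinde formula}, Math. Ann. 314 (1999).

\bibitem[At]{At} M. F. Atiyah, \emph{Riemann surfaces and spin structures},
Ann. Sci. \'Ecole Norm. Sup. 4 (1971).

\bibitem[Be]{Be} P. Belkale, \emph{Orthogonal bundles, theta
characteristics and the symplectic strange duality}, in: Compact moduli
spaces and vector bundles, Contemp. Math. 564 (2012).

\bibitem[Bl]{Bl} C. Blanchet, \emph{A spin decomposition of the Verlinde
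formulas for type A modular categories}, Comm. Math. Phys. 257 (2005).

\bibitem[BM]{BM} C. Blanchet and G. Masbaum, \emph{Topological quantum
field theories for surfaces with spin structure}, Duke Math. J. 82 (1996).

\bibitem[Co]{Co} G. Codogni, \emph{Vertex algebras and Teichm\"uller
modular forms}, arXiv:1901.03079.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, \emph{Tensor
categories for vertex operator superalgebra extensions}, Mem. Amer. Math.
Soc. 295 (2024).

\bibitem[DGT1]{DGT1} C. Damiolini, A. Gibney and N. Tarasca,
\emph{Conformal blocks from vertex algebras and their connections on
$\overline{\mathcal M}_{g,n}$}, Geom. Topol. 25 (2021).

\bibitem[DGT2]{DGT2} C. Damiolini, A. Gibney and N. Tarasca, \emph{On
factorization and vector bundles of conformal blocks from vertex algebras},
Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024), arXiv:1909.04683.

\bibitem[DGG]{DGG} D. Delmastro, D. Gaiotto and J. Gomis, \emph{Global
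anomalies on the Hilbert space}, J. High Energy Phys. (2021), no. 11.

\bibitem[DNR]{DNR} C. Dong, S.-H. Ng and L. Ren, \emph{Vertex operator
superalgebras and the 16-fold way}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[DZ]{DZ} C. Dong and Z. Zhao, \emph{Modularity in orbifold theory
for vertex operator superalgebras}, Comm. Math. Phys. 260 (2005).

\bibitem[vE]{vE} J. van Ekeren, \emph{Modular invariance for twisted
modules over a vertex operator superalgebra}, Comm. Math. Phys. 322 (2013).

\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, \emph{Vertex algebras and
algebraic curves}, second edition, Amer. Math. Soc., 2004.

\bibitem[FS]{FS} E. Frenkel and M. Szczesny, \emph{Twisted modules over
vertex algebras on algebraic curves}, Adv. Math. 187 (2004).

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, \emph{On
axiomatic approaches to vertex operator algebras and modules}, Mem. Amer.
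Math. Soc. 104 (1993).

\bibitem[G1]{G1} B. Gui, \emph{Convergence of sewing conformal blocks},
Commun. Contemp. Math. 26 (2024).

\bibitem[G2]{G2} B. Gui, \emph{Conformal blocks: vector bundle structures,
sewing, and factorization}, arXiv:2605.17020.

\bibitem[Ho]{Ho} G. H\"ohn, \emph{Selbstduale Vertexoperatorsuperalgebren
und das Babymonster}, thesis, Bonn, arXiv:0706.0236.

\bibitem[H1]{H1} Y.-Z. Huang, \emph{Two-dimensional conformal geometry and
vertex operator algebras}, Birkh\"auser, 1997.

\bibitem[H2]{H2} Y.-Z. Huang, \emph{Rigidity and modularity of vertex
tensor categories}, Commun. Contemp. Math. 10 (2008).

\bibitem[Jo]{Jo} D. Johnson, \emph{Spin structures and quadratic forms on
surfaces}, J. London Math. Soc. 22 (1980).

\bibitem[Li]{Li} H. Li, \emph{Local systems of twisted vertex operators,
vertex operator superalgebras and twisted modules}, Contemp. Math. 193
(1996).

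\bibitem[M1]{M1} R. McRae, \emph{On the tensor structure of modules for
compact orbifold vertex operator algebras}, Math. Z. 296 (2020).

\bibitem[M2]{M2} R. McRae, \emph{Twisted modules and $G$-equivariantization
in logarithmic conformal field theory}, Comm. Math. Phys. 383 (2021).

\bibitem[PR]{PR} C. Pauly and S. Ramanan, \emph{A duality for spin Verlinde
spaces and Prym theta functions}, J. London Math. Soc. 63 (2001).

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal
field theory on universal family of stable curves with gauge symmetries},
Adv. Stud. Pure Math. 19 (1989).

\bibitem[Ve]{Ve} E. Verlinde, \emph{Fusion rules and modular
transformations in 2D conformal field theory}, Nuclear Phys. B 300 (1988).

\end{thebibliography}

\end{document}
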